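\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\hth}{\hat{\vartheta}}
\newcommand{\Gs}{\Gamma_{\mathrm{sstd}}}
\newcommand{\Ths}{\Theta_{\mathrm{sstd}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
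\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\adj}{adj}

\title{A Short Proof of the Semistandard Basis Theorem\\
for Signed Young Permutation Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lim and Tan constructed homomorphisms from a Specht module $S^\lambda$ to a
signed permutation module $M(\alpha|\beta)$, and proved that the semistandard
ones form a basis for $\Hom_{\F\sym{n}}(S^\lambda_\F,M_\F(\alpha|\beta))$ when
$\F\sym{n}$ is semisimple. We give short proofs, starting from the definitions,
of these theorems and of their integral and modular companions. We need neither
a presentation of $S^\lambda$ nor any form of Young's rule. The same argument
gives the basis theorem in every odd characteristic that exceeds either
$\ell(\lambda)+1$ or all the parts of~$\beta$.

\medskip\noindent
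\emph{Mathematics Subject Classification:} 20C30.
\end{abstract}

\section{Introduction}

Much of what is known about Specht modules has been found by mapping them into
modules in which it is easier to compute. The basic tool here is a theorem of
James \cite[Theorem~13.13]{GJ}: outside characteristic~$2$, the homomorphisms
from a Specht module to a Young permutation module have a basis indexed by
semistandard tableaux.

Signed permutation modules arise when some factors of the Young subgroup act by
the sign. Donkin~\cite{D} studied their summands, and Hemmer~\cite{H} showed
that in odd characteristic these include the irreducible Specht modules. Lim
and Tan~\cite{LT} carried James's theory over to this setting. They constructed
a family of homomorphisms $S^\lambda_\Z\to M_\Z(\alpha|\beta)$
\cite[Theorem~3.3]{LT}, and proved that its semistandard members give a basis
for $\Hom_{\F\sym{n}}(S^\lambda_\F,M_\F(\alpha|\beta))$ when $\F\sym{n}$ is
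semisimple \cite[Theorem~4.11]{LT}. Under a condition on the columns of the
tableaux, they also obtained a basis for the space spanned by the reductions
modulo $p$ of the integral homomorphisms \cite[Theorem~4.13]{LT}.

Their proof has two substantial steps. For existence, they define a map on the
free module spanned by the $\lambda$-tableaux, check by a sign-reversing
involution that it respects the Garnir relations, and derive a presentation of
$S^\lambda_\Z$ from the standard basis theorem. For spanning, they count
dimensions using the signed Young's rule. They take this rule from the work of
Du and Rui~\cite{DR} on Kazhdan--Lusztig cells; it can also be deduced from
Young's rule and the Littlewood--Richardson rule \cite[Theorem~B.6]{DL}.

We prove all three theorems without either step (Theorems~\ref{T:hom},
\ref{T:basis} and~\ref{T:integral}). Existence becomes immediate once one sees
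that the maps are restrictions of homomorphisms defined on the permutation
module $M^\lambda$. For the rest, we attach an integer weight to each tableau.
One Garnir relation, read off at a tableau of greatest weight, shows that a
homomorphism is determined by its semistandard coefficients. The same weight
makes the matrix of these coefficients triangular for the semistandard
homomorphisms. As the argument does not use semisimplicity, it also yields the
basis theorem in many characteristics $p\leq n$.

The plan is that of James's proof for $\beta=\varnothing$
\cite[Section~13]{GJ}, and its ingredients have other precedents. Our maps on
$M^\lambda$ are the usual double coset homomorphisms between signed permutation
modules (cf.\ \cite[Section~5]{DR}). The triangularity and its diagonal entries
are due to Lim and Tan \cite[Lemmas~4.4 and~4.6]{LT}, who use a lexicographic
pre-order instead of a weight. In characteristic zero, closely related bases of
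symmetrised bitableaux go back to Brini, Palareti and Teolis~\cite{BPT}. The
binomial coefficient in the proof of Proposition~\ref{P:span} is the one that
appears in Marko's straightening of such bitableaux \cite[Proposition~3.1]{M}.
None of these results is assumed below.

Section~\ref{S:prelim} fixes the notation, Section~\ref{S:hom} constructs the
homomorphisms, and Section~\ref{S:basis} proves the basis theorems.

\section{Preliminaries}\label{S:prelim}

Let $\F$ be a field, and let $\cO$ stand for $\F$ or $\Z$. We fix a partition
$\lambda$ of $n\geq1$, with conjugate $\lambda'$, and compositions $\alpha$,
$\beta$ with $|\alpha|+|\beta|=n$. The number of parts of a composition $\mu$
is denoted by $\ell(\mu)$, and the symmetric group on a set $X$ by $\sym{X}$.

\subsection{Tableaux}

A $\lambda$-tableau is a bijection $\ft$ from the Young diagram $[\lambda]$ to
$\{1,\dots,n\}$. We fix one, $\ft_0$, and identify each node $(i,j)$ with its
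label $\ft_0(i,j)$. Thus $\sym{n}$ permutes the nodes. Let $R$ and $C$ be the
subgroups preserving every row and every column respectively.

We use the integers $1,\dots,\ell(\alpha)+\ell(\beta)$ as colours, and call the
first $\ell(\alpha)$ of them \emph{$\alpha$-colours} and the others
\emph{$\beta$-colours}. Let $\T_0$ be the colouring that gives the colours
$1,2,\dots$ to consecutive blocks of $\{1,\dots,n\}$ of sizes
$\alpha_1,\dots,\alpha_{\ell(\alpha)},\beta_1,\dots,\beta_{\ell(\beta)}$. Its
stabiliser is the Young subgroup $\sym{\alpha|\beta}=\sym{\alpha}\times
\sym{\beta}$, where $\sym{\beta}$ acts on the last $|\beta|$ letters. The
\emph{$\lambda$-tableaux of type $(\alpha|\beta)$} are the colourings
$\T_d=\T_0\circ d^{-1}$ for $d\in\sym{n}$. Such a tableau is
\emph{semistandard} if its rows and columns are weakly increasing, no column
repeats an $\alpha$-colour, and no row repeats a $\beta$-colour.

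Fix a left transversal $\Gamma$ of $\sym{\alpha|\beta}$ in $\sym{n}$, so that
each tableau of type $(\alpha|\beta)$ is $\T_d$ for exactly one $d\in\Gamma$.
Put $\Gs=\{d\in\Gamma\colon \T_d\text{ is semistandard}\}$. The \emph{weight}
of $d\in\sym{n}$ is
\[
w(d)=\sum_{(i,j)\in[\lambda]} j\,\T_d(i,j).
\]
Clearly $w(\sigma d\xi)=w(d)$ for $\sigma\in C$ and $\xi\in\sym{\alpha|\beta}$.

\subsection{Young permutation modules and Specht modules}

The tabloid $\{\ft\}$ is the class of $\ft$ under rearrangement within rows.
The tabloids form a basis of the transitive permutation module $M^\lambda_\cO$,
and the stabiliser of $\{\ft_0\}$ is $R$. The Specht module $S^\lambda_\cO$ is
the submodule generated by
\[
e=\sum_{\sigma\in C}\sgn(\sigma)\,\sigma\{\ft_0\}.
\]
It is spanned by the polytabloids $e_\ft=\rho_\ft e$, where
$\rho_\ft=\ft\circ\ft_0^{-1}$. Note that $\sigma e=\sgn(\sigma)e$ for
$\sigma\in C$. The only other property that we need is the classical Garnir
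relation \cite[Section~7]{GJ}, whose proof we include.

\begin{Lemma}\label{L:Garnir}
Let $(i,j+1)\in[\lambda]$ with $j\geq1$, and put
\[
X=\{(k,j)\colon i\leq k\leq\lambda'_j\},\qquad
Y=\{(k,j+1)\colon 1\leq k\leq i\},\qquad Z=X\cup Y.
\]
For each $U\subseteq Z$ with $|U|=|X|$, choose any $\gamma_U\in\sym{Z}$ with
$\gamma_U(X)=U$. Then $\sum_U\sgn(\gamma_U)\gamma_Ue=0$.
\end{Lemma}

\begin{proof}
It suffices to work over $\Z$. Let $\sigma\in C$. The $\lambda'_j+1$ elements
of $Z$ occupy at most $\lambda'_j$ rows of $\sigma\ft_0$, so some transposition
in $\sym{Z}$ fixes $\sigma\{\ft_0\}$. Hence $\sum_{g\in\sym{Z}}\sgn(g)g$ kills
every $\sigma\{\ft_0\}$, and so kills $e$. The $\gamma_U$ form a left
transversal in $\sym{Z}$ of $\sym{X}\sym{Y}\subseteq C$, so this says that
$|X|!\,|Y|!\sum_U\sgn(\gamma_U)\gamma_Ue=0$. We may cancel the factorials in
the free $\Z$-module $M^\lambda_\Z$.
\end{proof}

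\subsection{Signed permutation modules}

Let $\chi$ be the character of $\sym{\alpha|\beta}$ that is trivial on
$\sym{\alpha}$ and is the sign on $\sym{\beta}$, afforded by the rank one
module $\cO v$. The signed permutation module $M_\cO(\alpha|\beta)$ is induced
from $\cO v$ to $\sym{n}$. We identify it with the module of functions
\[
f\colon\sym{n}\to\cO\quad\text{such that}\quad f(d\xi)=\chi(\xi)f(d)
\quad(d\in\sym{n},\ \xi\in\sym{\alpha|\beta}),
\]
by letting $f$ correspond to $\sum_{d\in\Gamma}f(d)\,(d\otimes v)$. Each
summand depends only on the coset $d\sym{\alpha|\beta}$, so the action becomes
$(gf)(d)=f(g^{-1}d)$.

If $g$ stabilises $\T_d$, then $\xi=d^{-1}gd$ lies in $\sym{\alpha|\beta}$ and
$f(gd)=\chi(\xi)f(d)$. Thus, for such $g$,
\begin{equation}\label{E:sign}
f(gd)=\begin{cases}
f(d)&\text{if $g$ moves only $\alpha$-coloured nodes of $\T_d$,}\\
\sgn(g)f(d)&\text{if $g$ moves only $\beta$-coloured nodes of $\T_d$.}
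\end{cases}
\end{equation}

\section{Homomorphisms}\label{S:hom}

We begin with the data from which Lim and Tan build their maps.

\begin{Definition}\label{D:eps}
Let $\R=\{\fd\in\sym{n}\colon \fd^{-1}R\fd\cap\sym{\alpha|\beta}\subseteq
\sym{\alpha}\}$. For $\fd\in\R$, define $\e_\fd\colon\sym{n}\to\{0,\pm1\}$ to
be zero outside $R\fd\sym{\alpha|\beta}$, and
\[
\e_\fd(\tau\fd\xi)=\chi(\xi)\qquad(\tau\in R,\ \xi\in\sym{\alpha|\beta}).
\]
For $d\in\sym{n}$, put $\fa_{d,\fd}=\sum_{\sigma\in C}\sgn(\sigma)
\e_\fd(\sigma d)\in\Z$.
\end{Definition}

The function $\e_\fd$ is well defined: if $\tau\fd\xi=\tau'\fd\xi'$, then
$\xi'\xi^{-1}\in\fd^{-1}R\fd\cap\sym{\alpha|\beta}\subseteq\ker\chi$. Also
$\Gs\subseteq\R$. Indeed, if $\T_\fd$ is semistandard and $\tau\in R$
stabilises it, then $\tau$ fixes each $\beta$-coloured node, so
$\fd^{-1}\tau\fd\in\sym{\alpha}$.

\begin{Theorem}[{\cite[Theorem~3.3]{LT}}]\label{T:hom}
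For each $\fd\in\R$ there is an $\cO\sym{n}$-homomorphism
$\hth^\cO_\fd\colon S^\lambda_\cO\to M_\cO(\alpha|\beta)$ such that, for every
$\lambda$-tableau $\ft$,
\[
\hth^\cO_\fd(e_\ft)=\sum_{d\in\Gamma}\fa_{\rho_\ft^{-1}d,\fd}\,(d\otimes v).
\]
\end{Theorem}

\begin{proof}
By its definition, $\e_\fd$ is an $R$-fixed element of $M_\cO(\alpha|\beta)$.
So $g\{\ft_0\}\mapsto g\e_\fd$ defines a homomorphism
$M^\lambda_\cO\to M_\cO(\alpha|\beta)$. Its restriction $\hth^\cO_\fd$ to
$S^\lambda_\cO$ satisfies
\[
\hth^\cO_\fd(e_\ft)(d)
=\sum_{\sigma\in C}\sgn(\sigma)\,\e_\fd(\sigma^{-1}\rho_\ft^{-1}d)
=\fa_{\rho_\ft^{-1}d,\fd}.\qedhere
\]
\end{proof}

\begin{Remark}
Lim and Tan avoid $M^\lambda$ because some homomorphisms
$S^\lambda_\F\to M_\F(\alpha|\beta)$ do not extend to it
\cite[Example~3.1]{LT}. This does not conflict with the proof above. In their
example $\lambda=(1^n)$, $\beta=(n)$ and $n!=0$ in $\F$, so every
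$\hth^\F_\fd$ is zero.
\end{Remark}

\section{Basis}\label{S:basis}

Write $\Ths^\cO$ for the family $(\hth^\cO_\fd)_{\fd\in\Gs}$. We study a
homomorphism $\phi\colon S^\lambda_\cO\to M_\cO(\alpha|\beta)$ through the
values of the function $\phi(e)$ on $\Gs$. Put
\[
b=\min\bigl(\ell(\lambda)+1,\ \max\nolimits_k\beta_k\bigr),
\]
with $b=1$ if $\beta=\varnothing$. Note that $1\leq b\leq n$.

\subsection{Spanning}

\begin{Proposition}\label{P:span}
Suppose that $2\cdot b!\neq0$ in $\cO$. If
$\phi\colon S^\lambda_\cO\to M_\cO(\alpha|\beta)$ is a nonzero homomorphism,
then $\phi(e)(d)\neq0$ for some $d\in\Gs$.
\end{Proposition}

\begin{proof}
The function $f=\phi(e)$ is nonzero, and $f(\sigma d)=\sgn(\sigma)f(d)$ for all
$\sigma\in C$ and $d\in\sym{n}$. Choose $d$ of greatest weight with
$f(d)\neq0$. Replacing $d$ by another element of $Cd\sym{\alpha|\beta}$, we may
assume that $d\in\Gamma$ and that $\T=\T_d$ has weakly increasing columns. No
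column repeats an $\alpha$-colour: otherwise, by \eqref{E:sign}, transposing
the two nodes would give $f(d)=-f(d)$.

Suppose that $\T$ is not semistandard. Then there are adjacent nodes with
\[
u:=\T(i,j)\geq\T(i,j+1),
\]
where equality holds only if $u$ is a $\beta$-colour. Take $X$, $Y$, $Z$ as in
Lemma~\ref{L:Garnir}, so that $\T\geq u$ on $X$ and $\T\leq u$ on $Y$. Let $u$
occur $m$ times in $Z$ and $a$ times in $X$. If $u$ is an $\alpha$-colour, then
$m=1$. If it is the $k$th $\beta$-colour, then $m\leq\beta_k$ and
$m\leq|Z|\leq\ell(\lambda)+1$. In both cases $m\leq b$.

Applying $\phi$ to the Garnir relation and evaluating at $d$ gives
\begin{equation}\label{E:Garnir}
\sum_U\sgn(\gamma_U)f(\gamma_U^{-1}d)=0.
\end{equation}
The tableau $\T_{\gamma_U^{-1}d}=\T\circ\gamma_U$ places the colours of $U$ in
column $j$ and those of $Z\setminus U$ in column $j+1$. Therefore
\[
w(\gamma_U^{-1}d)-w(d)=\sum_{z\in X}\T(z)-\sum_{z\in U}\T(z).
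\]
As $X$ carries the $|X|$ largest colours in $Z$, this difference is positive
unless $U$ differs from $X$ only in nodes of colour $u$. When it is positive,
$f(\gamma_U^{-1}d)=0$ by the choice of $d$. For each of the remaining
$\binom{m}{a}$ sets $U$, choose $\gamma_U$ to move only nodes of colour $u$.
Then $\gamma_U=1$ or $u$ is a $\beta$-colour, so the corresponding term of
\eqref{E:Garnir} equals $f(d)$ by \eqref{E:sign}. Hence $\binom{m}{a}f(d)=0$.
This is a contradiction, since $\binom{m}{a}$ divides $b!$ and $\cO$ is a
domain.
\end{proof}

\subsection{Linear independence}

Consider the square integer matrix $A=(\fa_{d,\fd})_{d,\fd\in\Gs}$. Its column
$\fd$ lists the values of $\hth^\cO_\fd(e)$ on~$\Gs$.

\begin{Proposition}\label{P:det}
If $\Gs$ is listed in order of weakly increasing weight, then $A$ is upper
triangular, with diagonal entries $|\stab_C(\T_\fd)|$.
\end{Proposition}

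\begin{proof}
Let $d,\fd\in\Gs$ with $w(d)\geq w(\fd)$, and suppose that $\sigma\in C$
contributes a nonzero term to $\fa_{d,\fd}$. Then $\T_{\sigma d}$ is obtained
by rearranging the entries within each row of $\T_\fd$. Interchanging two
entries of a row that are out of order increases the weight, so $\T_\fd$ is the
unique such rearrangement of greatest weight. Since
$w(\sigma d)=w(d)\geq w(\fd)$, we get $\T_{\sigma d}=\T_\fd$. Both $\T_d$ and
$\T_\fd$ have weakly increasing columns, so $d=\fd$ and
$\sigma\in\stab_C(\T_\fd)$.

Conversely, each $\sigma\in\stab_C(\T_\fd)$ moves only $\beta$-coloured nodes.
By \eqref{E:sign}, it contributes
$\sgn(\sigma)\e_\fd(\sigma\fd)=\e_\fd(\fd)=1$ to $\fa_{\fd,\fd}$.
\end{proof}

\begin{Corollary}[{\cite[Corollary~4.7]{LT}}]\label{C:li}
Suppose that $\Char(\F)=0$, or that $\Char(\F)=p$ and no semistandard
$\lambda$-tableau of type $(\alpha|\beta)$ has $p$ nodes of one colour in one
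column. Then $\det A\neq0$ in $\F$, and $\Ths^\F$ is linearly independent.
\end{Corollary}

\begin{proof}
The order of $\stab_C(\T_\fd)$ is the product of the factorials of the
multiplicities of the colours in the columns of $\T_\fd$, so it is nonzero in
$\F$. Thus $A$ is invertible over $\F$. A linear relation among the
$\hth^\F_\fd$ would give one among the columns of $A$.
\end{proof}

\subsection{Main results}

The last assertion of the following theorem is \cite[Theorem~4.11]{LT}.

\begin{Theorem}\label{T:basis}
Suppose that $\Char(\F)$ is zero or an odd prime greater than $b$. Then
$\Ths^\F$ is a basis for $\Hom_{\F\sym{n}}(S^\lambda_\F,M_\F(\alpha|\beta))$.
The same conclusion holds whenever $\F\sym{n}$ is semisimple, that is, whenever
$\Char(\F)=0$ or $\Char(\F)>n$.
\end{Theorem}

\begin{proof}
A colour occurs at most $b$ times in a column of a semistandard tableau, so the
$|\Gs|$ members of $\Ths^\F$ are linearly independent by Corollary~\ref{C:li}.
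By Proposition~\ref{P:span}, the linear map $\phi\mapsto\phi(e)|_{\Gs}$ is
injective, so the space of homomorphisms has dimension at most $|\Gs|$. This
proves the first assertion.

Since $b\leq n$, the only semisimple case left is $n=1$ in characteristic $2$.
There both modules are $\F$, and $\Ths^\F$ consists of the identity map.
\end{proof}

For $\phi\in\Hom_{\Z\sym{n}}(S^\lambda_\Z,M_\Z(\alpha|\beta))$, let $\phi^\F$
be the homomorphism it induces over $\F$, so that $\phi^\F(e_\ft)$ is
$\phi(e_\ft)$ with its coefficients read in $\F$. Let $\Phi^\F$ be the
$\F$-span of all these maps. Our second result contains
\cite[Corollary~4.12 and Theorem~4.13]{LT}.

\begin{Theorem}\label{T:integral}\hfill
\begin{enumerate}
\item[$(i)$] For every
$\phi\in\Hom_{\Z\sym{n}}(S^\lambda_\Z,M_\Z(\alpha|\beta))$, the map
$(\det A)\phi$ lies in the $\Z$-span of $\Ths^\Z$. In particular, $\phi$ lies
in its $\Q$-span.
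\item[$(ii)$] If $\Char(\F)=p>0$ and no semistandard $\lambda$-tableau of type
$(\alpha|\beta)$ has $p$ nodes of one colour in one column, then $\Ths^\F$ is a
basis for $\Phi^\F$. This applies in particular when $\ell(\lambda)<p$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $x$ be the column vector of values of $\phi(e)$ on $\Gs$, and let
$c=\adj(A)x$. Then $c$ has integer entries and $Ac=(\det A)x$. So the
homomorphism $(\det A)\phi-\sum_{\fd\in\Gs}c_\fd\hth^\Z_\fd$ sends $e$ to a
function vanishing on $\Gs$, and it is zero by Proposition~\ref{P:span} with
$\cO=\Z$. As $\det A\neq0$, this proves (i).

Reading the same identity in $\F$ gives
$(\det A)\phi^\F=\sum_{\fd\in\Gs}c_\fd\hth^\F_\fd$. Each $\hth^\F_\fd$ lies in
$\Phi^\F$ by Theorem~\ref{T:hom}, so (ii) follows from Corollary~\ref{C:li}.
\end{proof}

\begin{Remark}
Neither restriction on the prime in the first assertion of
Theorem~\ref{T:basis} can be dropped. In characteristic $2$, take
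$\lambda=(1^2)$ and $(\alpha|\beta)=((2)|\varnothing)$. Then $b=1$ and both
modules are trivial, but $\Gs$ is empty.

In odd characteristic $p$, take $\lambda=(2,1^{p-2})$ and
$(\alpha|\beta)=(\varnothing|(p))$, a case of \cite[Example~4.1]{LT}. Then
$b=p$ and $\Gs$ is again empty. The isomorphism
$S^\lambda_\F\otimes\sgn\cong(S^{\lambda'}_\F)^*$ of \cite[Theorem~8.15]{GJ}
gives
\[
\Hom_{\F\sym{p}}(S^\lambda_\F,\sgn)\cong
\Hom_{\F\sym{p}}\bigl(\F,S^{(p-1,1)}_\F\bigr).
\]
This space is nonzero, because the sum of the $p$ tabloids of shape $(p-1,1)$
lies in $S^{(p-1,1)}_\F$.
\end{Remark}

\end{document}
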